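\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}

\newcommand{\eR}{\hat{R}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\tP}{\mathcal{P}_{n,k-1}^{(k)}}

\title{On the size-Ramsey number of tight paths:\\ a short proof of linearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The size-Ramsey number of a $k$-uniform hypergraph $\mG$ is the least size of a $k$-uniform hypergraph that contains a monochromatic $\mG$ however its edges are 2-colored. Dudek, La Fleur, Mubayi and R\"odl bounded this number for the tight path on $n$ vertices by $O(n^{k-1-\alpha}(\log n)^{1+\alpha})$, where $\alpha=(k-2)/(\binom{k-1}{2}+1)$. Letzter, Pokrovskiy and Yepremyan later obtained the optimal bound $O(n)$ by a much longer argument.

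We give a two-page proof of the linear bound, and hence of the original one, for every uniformity and any number of colors. It uses only Ramsey's theorem, averaging, one union bound, and depth-first search in a graph.
\end{abstract}

\section{Introduction}

For $k$-uniform hypergraphs ($k$-graphs) $\mG$ and $\mH$, write $\mH\to(\mG)_r$ if, whenever the edges of $\mH$ are colored with $r$ colors, one of the color classes contains a copy of $\mG$. The \emph{$r$-color size-Ramsey number} of $\mG$ is
\[
\eR_r(\mG)=\min\{|E(\mH)| : \mH\to(\mG)_r\},
\]
and $\eR(\mG)=\eR_2(\mG)$. For graphs this parameter goes back to Erd\H{o}s, Faudree, Rousseau and Schelp~\cite{EFRS}. Beck~\cite{Beck} proved that the path $P_n$ on $n$ vertices satisfies $\eR(P_n)=O(n)$, and Alon and Chung~\cite{AC} found an explicit construction.

Dudek, La Fleur, Mubayi and R\"odl~\cite{DLMR} extended the subject to hypergraphs. Their principal theorem concerns the \emph{tight path} $\tP$, whose vertex set is $[n]=\{1,\dots,n\}$ and whose edges are the sets of $k$ consecutive integers. It states~\cite[Theorem~2.8]{DLMR} that for fixed $k\ge3$,
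\begin{equation}\label{eq:DLMR}
\eR(\tP)=O\bigl(n^{k-1-\alpha}(\log n)^{1+\alpha}\bigr),
\qquad\text{where } \alpha=\frac{k-2}{\binom{k-1}{2}+1}.
\end{equation}
The proof runs a greedy search repeatedly on the $k$-cliques of a random graph, and it needs several concentration estimates and a decomposition theorem of Pippenger and Spencer. Lu and Wang~\cite{LW} kept the repeated search, replaced cliques by cycles, and used the Kim--Vu inequality to reach $O((n\log n)^{k/2})$ for any fixed number of colors.

It was asked in~\cite{DLMR} whether the true order is linear. Han, Kohayakawa, Letzter, Mota and Parczyk~\cite{HKLMP} confirmed this for $k=3$ and two colors. The general case was settled by Letzter, Pokrovskiy and Yepremyan~\cite{LPY1,LPY2}, through an intricate iteration on families of ordered trees in powers of an expander. In this note we show that the linear bound has a direct proof, which is shorter than those of the superlinear bounds above.

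\section{Results and open problems}

We reprove the theorem of~\cite{LPY2}, with an explicit constant. Let $\mathcal{K}^{(k)}_m$ denote the complete $k$-graph on $m$ vertices. The only result we quote is Ramsey's theorem~\cite{Ramsey}: for all $m\ge k\ge2$ and $r\ge2$ there is an integer $L$ such that $\mathcal{K}^{(k)}_L\to(\mathcal{K}^{(k)}_m)_r$.

\begin{thm}\label{thm:main}
Fix $k,r\ge2$. Choose $L$ with $\mathcal{K}^{(k)}_L\to(\mathcal{K}^{(k)}_{2k-2})_r$ and let $q=r\binom{L}{2k-2}$. Then for every $n\ge k$,
\[
\eR_r(\tP)\le 100q\,(200q^2)^{L-1}\binom{L}{k}\, n=O(n).
\]
\end{thm}

\noindent
For $k\ge3$ we have $\alpha<1$, so $k-1-\alpha>1$ and Theorem~\ref{thm:main} implies~\eqref{eq:DLMR}.

The idea is to place a clique on every $L$-vertex walk of a sparse graph whose edges are given by a few permutations. Each walk then carries a monochromatic clique of order $2k-2$, and a constant proportion of the walks carry it in the same color and in the same positions. We cut this clique into two halves at one step of the walk, and we freeze the permutations used at all other steps. Each half is now determined by a single vertex, and different halves are disjoint. What remains is to find an ordinary path in a graph.

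Several ingredients come from earlier work. Hosts built from nearby vertices of a sparse expander were introduced by Clemens et al.~\cite{CJKMMRR} and are also used in~\cite{HKLMP,LPY1,LPY2}. Applying a Ramsey theorem inside many pieces of bounded size and keeping the most popular outcome is a classical device; see~\cite{BDS,DS} for recent uses. The graph statement we need, Proposition~\ref{prop:graph}, is a version of the density theorem for paths from~\cite{Beck,AC}. We prove it in full, using depth-first search as in Ben-Eliezer, Krivelevich and Sudakov~\cite{BKS} and grouping the discarded vertices in the spirit of the trash sets of~\cite{DLMR}. The step that appears to be new is the reduction to graphs by cutting and freezing.

The constant in Theorem~\ref{thm:main} is enormous, and far from the known lower bounds (see~\cite{BDL}). In particular, our method does not answer the following.

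\begin{ques}
Let $k\ge3$ be fixed. Is $\eR_r(\tP)/n$ bounded by a polynomial in $r$, uniformly in $n$?
\end{ques}

\section{Paths}

This section contains the proof of Theorem~\ref{thm:main}. We begin with some notation and an auxiliary statement about graphs.

Permutations $\sigma_1,\dots,\sigma_d$ of $[N]$ define a bipartite multigraph $G$ as follows. Its \emph{left} and \emph{right} classes are two disjoint copies of $[N]$. Its edges are the $dN$ pairs $(x,s)\in[N]\times[d]$, where $(x,s)$ joins the left vertex $x$ to the right vertex $\sigma_s(x)$. Parallel edges are always counted separately.

\begin{prop}\label{prop:graph}
Let $q$ and $n$ be positive integers, $N=100qn$ and $d=200q^2$. Then $\sigma_1,\dots,\sigma_d$ can be chosen so that $G$ has the following properties:
\begin{enumerate}[(i)]
\item Every set of at most $2n$ vertices spans fewer than $N$ edges.\label{sparse}
\item Every subgraph with at least $dN/q$ edges contains $P_n$.\label{path}
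\end{enumerate}
\end{prop}

\begin{proof}
Choose the permutations independently and uniformly at random. If \eqref{sparse} fails, then at least $N$ edges join some set $X$ of $2n$ left vertices to some set $Y$ of $2n$ right vertices. There are at most $4^N$ choices of $(X,Y)$, and then $\binom{2nd}{N}$ choices of $N$ pairs from $X\times[d]$. A random permutation maps $a$ given points into $Y$ with probability $\binom{2n}{a}/\binom{N}{a}\le(2n/N)^a$. Hence \eqref{sparse} fails with probability at most
\[
4^N\binom{2nd}{N}\left(\frac{2n}{N}\right)^N
\le\left(\frac{16e\,dn^2}{N^2}\right)^N=(0.32e)^N<1.
\]
Fix permutations for which \eqref{sparse} holds.

To deduce \eqref{path}, let $F$ be a spanning subgraph of $G$ with no $P_n$. We run depth-first search on $F$. Initially all vertices are \emph{unvisited} and the current path $P$ is empty. If $P$ is empty, start it at any unvisited vertex. Otherwise, append to $P$ an unvisited $F$-neighbor of its last vertex if there is one; if there is none, remove the last vertex from $P$ and \emph{discard} it. A vertex counts as visited from the moment it enters $P$, and we continue until all $2N$ vertices are discarded. At no time does a discarded vertex have an unvisited $F$-neighbor.

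Split the vertices, in the order in which they were discarded, into consecutive groups $D_1,\dots,D_{200q}$ of size $n$. Let $A_i$ be the vertex set of $P$ just after the last vertex of $D_i$ is discarded, so that $|A_i|<n$. Consider an edge of $F$ with ends $u$ and $v$, where $u$ is discarded first, say $u\in D_i$. At the moment defining $A_i$, the vertex $v$ has been visited. So either $v\in A_i$, or $v$ has already been discarded and $v\in D_i$. Thus every edge of $F$ lies inside one of the sets $D_i\cup A_i$, and \eqref{sparse} gives
\[
|E(F)|<200q\cdot N=dN/q. \qedhere
\]
\end{proof}

We can now pass from graphs to hypergraphs.

\bigskip
\noindent
{\bf Proof of Theorem~\ref{thm:main}.}
Take $N$, $d$, $\sigma_1,\dots,\sigma_d$ and $G$ from Proposition~\ref{prop:graph}. A \emph{walk} consists of points $x_1,\dots,x_L\in[N]$ together with \emph{labels} $s_1,\dots,s_{L-1}\in[d]$ such that
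\begin{equation}\label{eq:walk}
x_{i+1}=\sigma_{s_i}(x_i)\qquad\text{for } 1\le i<L.
\end{equation}
There are exactly $Nd^{L-1}$ walks. Let $\mH$ be the $k$-graph on $[L]\times[N]$ obtained by taking, for each walk, all $k$-subsets of $\{(1,x_1),\dots,(L,x_L)\}$ as edges. Then
\[
|E(\mH)|\le Nd^{L-1}\binom{L}{k},
\]
which is the bound in the theorem. It remains to show that $\mH\to(\tP)_r$.

Color the edges of $\mH$ with $r$ colors. By the choice of $L$, for each walk there is a set $I\subseteq[L]$ of size $2k-2$ such that $\{(i,x_i):i\in I\}$ is a monochromatic clique. There are $q$ possibilities for $I$ and the color. Hence we can fix one set $I$ and one color, say red, such that $\{(i,x_i):i\in I\}$ is a red clique for at least $Nd^{L-1}/q$ walks. Call these walks \emph{good}.

Let $j$ be the $(k-1)$st smallest element of $I$, and note that $j<L$. The labels other than $s_j$ can be chosen in $d^{L-2}$ ways, so some choice is shared by at least $dN/q$ good walks. Fix such a choice, and from now on consider only the walks that agree with it. Since the $\sigma_s$ are permutations, \eqref{eq:walk} can be solved backwards from $x_j$ and forwards from $x_{j+1}$. This gives permutations $\pi_1,\dots,\pi_L$ of $[N]$, depending only on the fixed labels, such that
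\begin{equation}\label{eq:pi}
x_i=\pi_i(x_j)\ \text{ for } i\le j,
\qquad
x_i=\pi_i(x_{j+1})\ \text{ for } i>j.
\end{equation}
In particular, a walk is determined by the edge $(x_j,s_j)$ of $G$, which joins the left vertex $x_j$ to the right vertex $x_{j+1}$. The good walks therefore give at least $dN/q$ distinct edges of $G$. By Proposition~\ref{prop:graph}\,\eqref{path}, these edges contain a path $v_1v_2\dots v_n$.

To each left vertex $x$ and each right vertex $y$ of $G$ assign the \emph{blocks}
\[
B(x)=\{(i,\pi_i(x)) : i\in I,\ i\le j\},
\qquad
B(y)=\{(i,\pi_i(y)) : i\in I,\ i>j\}.
\]
Each block consists of $k-1$ vertices of $\mH$. The $2N$ blocks are pairwise disjoint, because blocks from opposite sides use different first coordinates and every $\pi_i$ is injective. Moreover, if the edge $xy$ comes from a good walk, then by~\eqref{eq:pi} the union $B(x)\cup B(y)$ is exactly the red clique $\{(i,x_i):i\in I\}$ of that walk.

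Now list the vertices of $B(v_1),B(v_2),\dots,B(v_n)$, one block after another. This is a sequence of $(k-1)n\ge n$ distinct vertices. Any $k$ consecutive terms lie in the union of two consecutive blocks, and so form a red edge. Hence $\mH$ contains a red $\tP$.
\qed

\bigskip

The same proof works with blocks of any fixed size $t\ge k-1$, if cliques of order $2t$ replace those of order $2k-2$. In the resulting sequence any $t+1$ consecutive vertices form a red clique. This recovers the linear bounds for powers of paths~\cite{CJKMMRR,HJKMR} and for powers of tight paths~\cite{LPY1}.

\begin{thebibliography}{99}

\bibitem{AC}
N.~Alon and F.~R.~K. Chung, \emph{Explicit construction of linear sized tolerant networks}, Discrete Math. \textbf{72} (1988), 15--19.

\bibitem{BDL}
D.~Bal, L.~DeBiasio, and A.~Lo, \emph{A lower bound on the multicolor size-Ramsey numbers of paths in hypergraphs}, arXiv:2308.13255.

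\bibitem{Beck}
J.~Beck, \emph{On size Ramsey number of paths, trees, and circuits.~I}, J. Graph Theory \textbf{7} (1983), 115--129.

\bibitem{BKS}
I.~Ben-Eliezer, M.~Krivelevich, and B.~Sudakov, \emph{The size Ramsey number of a directed path}, J. Combin. Theory Ser.~B \textbf{102} (2012), 743--755.

\bibitem{BDS}
D.~Brada\v{c}, N.~Dragani\'c, and B.~Sudakov, \emph{Effective bounds for induced size-Ramsey numbers of cycles}, arXiv:2301.10160.

\bibitem{CJKMMRR}
D.~Clemens, M.~Jenssen, Y.~Kohayakawa, N.~Morrison, G.~O. Mota, D.~Reding, and B.~Roberts, \emph{The size-Ramsey number of powers of paths}, J. Graph Theory \textbf{91} (2019), 290--299.

\bibitem{DS}
N.~Dragani\'c and B.~Sudakov, \emph{Ramsey numbers of sparse graphs: the power of many cliques}, arXiv:2612.02430.

\bibitem{DLMR}
A.~Dudek, S.~La~Fleur, D.~Mubayi, and V.~R\"odl, \emph{On the size-Ramsey number of hypergraphs}, J. Graph Theory \textbf{86} (2017); arXiv:1503.06304.

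\bibitem{EFRS}
P.~Erd\H{o}s, R.~J. Faudree, C.~C. Rousseau, and R.~H. Schelp, \emph{The size Ramsey number}, Period. Math. Hungar. \textbf{9} (1978), 145--161.

\bibitem{HJKMR}
J.~Han, M.~Jenssen, Y.~Kohayakawa, G.~O. Mota, and B.~Roberts, \emph{The multicolour size-Ramsey number of powers of paths}, J. Combin. Theory Ser.~B \textbf{145} (2020), 359--375.

\bibitem{HKLMP}
J.~Han, Y.~Kohayakawa, S.~Letzter, G.~O. Mota, and O.~Parczyk, \emph{The size-Ramsey number of 3-uniform tight paths}, Adv. Comb. (2021), Paper No.~5.

\bibitem{LPY1}
S.~Letzter, A.~Pokrovskiy, and L.~Yepremyan, \emph{Size-Ramsey numbers of powers of hypergraph trees and long subdivisions}, arXiv:2103.01942.

\bibitem{LPY2}
S.~Letzter, A.~Pokrovskiy, and L.~Yepremyan, \emph{Size-Ramsey numbers of tight paths}, arXiv:2507.01498.

\bibitem{LW}
L.~Lu and Z.~Wang, \emph{On the size-Ramsey number of tight paths}, SIAM J. Discrete Math. \textbf{32} (2018), 2172--2179.

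\bibitem{Ramsey}
F.~P. Ramsey, \emph{On a problem of formal logic}, Proc. London Math. Soc. (2) \textbf{30} (1930), 264--286.

\end{thebibliography}

\end{document}
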